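\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\reals{\mathbb{R}}
\def\dom{\mathop{\rm dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{A short proof of the efficiency of repeated double auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives an elementary proof of Pennanen's theorem that repeated double auctions drive the consumer surplus to zero at rate $1/t$ and lead to individually rational Pareto allocations. Once bids are written in terms of final holdings, all the auctions have the same feasible set and the bids can only fall from one round to the next. The estimates then reduce to comparing chords of a concave function of one variable. The same estimates show that, under the assumptions already made for Pareto efficiency, the surplus vanishes at a geometric rate.
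\end{abstract}

\section{Introduction}

A double auction collects offers to buy and sell and executes the trades that generate the greatest surplus. Trading changes what the agents own, and with it what they are willing to pay, so one auction need not exhaust the gains from trade. Pennanen~\cite[Theorem~16]{pen} proved that repetition does. If the agents bid their indifference prices, the surplus left after $t$ rounds is $O(1/t)$, and the cluster points of the allocations are individually rational and Pareto efficient. The utilities may be nonsmooth, discontinuous and extended real-valued.

The link between surplus and efficiency goes back to Allais. Luenberger~\cite{lue1,lue2} developed it in terms of benefit functions and characterized Pareto allocations as those where the maximal total benefit is zero. Courtault and Tallon~\cite{ct} proved convergence to a Pareto optimum for a process that maximizes Allais' distributable surplus at each stage. Deride, Jofr\'e and Rockafellar~\cite{djr} treat bilateral trading under smooth utilities and discuss related double auction schemes of Fl{\aa}m. For Pennanen's theorem itself, the only proof we know of is the original one.

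This note shortens that proof by two changes. First, we regard a bid as a function of the final holding rather than of the trade, that is, as a benefit function. The monotonicity of the surplus can then be read off its definition, and the auxiliary optimization problem of \cite[Lemma~9]{pen} is not needed. Second, we apply the growth condition on the utilities at the portfolio actually held after an auction, and extrapolate backwards by concavity. The original argument goes forwards from an intermediate portfolio, which has to be shown to exist and to stay bounded, and it needs a uniform bound on the individual surpluses. These steps disappear.

What remains is one lemma on a concave function of a real variable. It also takes the place of the regularity properties of the bids \cite[Lemma~2]{pen} and of the welfare theorem \cite[Theorem~11]{pen}. No outside result is used beyond the Bolzano--Weierstrass theorem. We keep from \cite{pen} the telescoping sum that produces the factor $1/t$, and we replace its calculus of recession cones by the standard normalization argument behind \cite[Theorem~8.4]{roc}. Since the lemma is two-sided, it also gives a geometric rate of convergence, which appears to be new.

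Section~\ref{sec:model} describes the auction and Section~\ref{sec:ben} proves the lemma. Section~\ref{sec:conv} proves the theorem and the geometric rate. Section~\ref{sec:ill} contains examples, which the proofs do not depend on.

\section{Indifference bids and double auctions}\label{sec:model}

The model is that of \cite{pen}. There are finite sets $I$ of agents and $J$ of assets, and payments are made in units of a portfolio $g\in\reals^J$. Agent $i$ has a utility function $u_i:\reals^J\to[-\infty,\infty)$ and an endowment $x_i^0$ in $\dom u_i:=\{x_i\mid u_i(x_i)>-\infty\}$. The following is in force throughout.

\begin{assumption}\label{a:u}
Each $u_i$ is concave and upper semicontinuous, and $u_i(x_i+rg)>u_i(x_i)$ whenever $x_i\in\dom u_i$ and $r>0$.
\end{assumption}

The set of {\em feasible allocations} is
\[
X:=\Big\{x\in\reals^{I\times J}\,\Big|\,\sum_{i\in I}x_i=\sum_{i\in I}x_i^0\Big\}.
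\]
We write $y\succeq x$ if $u_i(y_i)\ge u_i(x_i)$ for all $i$. An allocation $x\in X$ is {\em individually rational} if $x\succeq x^0$. It is {\em Pareto efficient} if no $y\in X$ with $y\succeq x$ gives some agent a strictly higher utility.

For $x_i\in\dom u_i$, the {\em benefit} \cite{lue1} of moving from $x_i$ to $y_i$ is
\[
b_i(y_i,x_i):=\sup\{s\in\reals\mid u_i(y_i-sg)\ge u_i(x_i)\}.
\]
It is never $+\infty$, since concavity and strict monotonicity give $u_i(y_i-sg)\to-\infty$ as $s\to\infty$. An agent who holds $x_i$ bids her {\em indifference price} $D_i(z_i):=b_i(x_i+z_i,x_i)$ for a trade $z_i$. The auction maximizes $\sum_iD_i(z_i)$ subject to $\sum_iz_i=0$. Its optimum value at $x\in X$ is the {\em consumer surplus}
\begin{equation}\label{cs}
CS(x)=\sup_{y\in X}\sum_{i\in I}b_i(y_i,x_i),
\end{equation}
and $x$ is a {\em double auction equilibrium} if $CS(x)=0$. The choice $y=x$ shows that $CS$ is nonnegative. Raising $u_i(x_i)$ shrinks the set that defines $b_i(y_i,x_i)$, so for feasible allocations with finite utilities,
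\begin{equation}\label{mono}
x'\succeq x\quad\Longrightarrow\quad 0\le CS(x')\le CS(x).
\end{equation}

The auction held at $x^t$ selects optimal trades $\bar z_i$ and a {\em market clearing price} $p\in\reals^J$, meaning that each $\bar z_i$ maximizes $D_i(z_i)-p\cdot z_i$. The new holdings are
\[
x_i^{t+1}:=x_i^t+\bar z_i-(p\cdot\bar z_i)g.
\]
As in \cite[Theorem~16]{pen}, we consider any sequence $(x^t)_{t=0}^\infty$ generated in this way. The existence of optimal trades and clearing prices is a separate question, treated in \cite[Sections~3 and~4]{pen}.

Shifting $s$ by $p\cdot\bar z_i$ in the definition of $b_i$ gives
\[
b_i(x_i^{t+1},x_i^t)=D_i(\bar z_i)-p\cdot\bar z_i\ge D_i(0)\ge0.
\]
Since the trades add up to zero, we get
\begin{equation}\label{round}
x^{t+1}\in X,\qquad b_i(x_i^{t+1},x_i^t)\ge0,\qquad\sum_{i\in I}b_i(x_i^{t+1},x_i^t)=CS(x^t).
\end{equation}
Nothing else about the mechanism will be used.

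\section{Benefits and utility gains}\label{sec:ben}

The following lemma compares a gain measured in the numeraire with the same gain measured in utility.

\begin{lemma}\label{lem}
Let $x_i\in\dom u_i$, $y_i\in\reals^J$, $b:=b_i(y_i,x_i)$ and $\Delta:=u_i(y_i)-u_i(x_i)$. Then $b\ge0$ if and only if $\Delta\ge0$. In that case, for any $r,\delta,\varepsilon,M\in(0,\infty)$,
\begin{enumerate}
\item[(a)] $b\le\Delta/\delta$ if $u_i(y_i+rg)\ge u_i(y_i)+\delta r$,
\item[(b)] $b\ge\varepsilon\Delta/M$ if $u_i(y_i-\varepsilon g)\ge u_i(y_i)-M$ and $\Delta\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi(s):=u_i(y_i-sg)-u_i(x_i)$ is concave, nonincreasing and upper semicontinuous, with $\varphi(0)=\Delta$ and $b=\sup\{s\mid\varphi(s)\ge0\}$. Clearly $\Delta\ge0$ implies $b\ge0$. If $b\ge0$, then $\varphi(s)\ge0$ for all $s<0$, so $\Delta\ge0$ by semicontinuity. In (a), $\varphi(-r)\ge\Delta+\delta r$, so concavity gives $\varphi(s)\le\Delta-\delta s$ for all $s\ge0$. In (b), concavity gives $\varphi(\theta\varepsilon)\ge\Delta-\theta M$ for all $\theta\in[0,1]$, and we take $\theta=\Delta/M$.
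\end{proof}

\section{Convergence of repeated auctions}\label{sec:conv}

The remaining hypotheses are those of \cite{pen}. The first rules out trades that everyone would accept on an unlimited scale. It is stated there in terms of the recession functions $u_i^\infty$. We have written out the inequality $u_i^\infty(d_i)\ge0$ using the base point $x_i^0$.

\begin{assumption}\label{a:rec}
If $\sum_id_i=0$ and $x^0+\alpha d\succeq x^0$ for all $\alpha>0$, then $d=0$.
\end{assumption}

The second is a growth condition, credited in \cite{pen} to Fl{\aa}m.

\begin{assumption}\label{a:gr}
For each $i\in I$ and $r>0$, there is a $\delta_i>0$ such that $u_i(x_i+rg)\ge u_i(x_i)+\delta_ir$ whenever $|x_i|\le r$.
\end{assumption}

The third says that an agent who is above her lowest utility level can spare some of the numeraire.

\begin{assumption}\label{a:sp}
If $u_i(y_i)>u_i(x_i)>-\infty$, then $y_i-\varepsilon g\in\dom u_i$ for some $\varepsilon>0$.
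\end{assumption}

\begin{theorem}[Pennanen]\label{thm}
Let Assumptions~\ref{a:u}--\ref{a:gr} hold. Then $(x^t)$ is bounded and $CS(x^t)$ decreases to zero. If $r>0$ is any bound on the norms $|x_i^t|$ and $\delta_i$ are the corresponding constants in Assumption~\ref{a:gr}, then
\begin{equation}\label{rate}
CS(x^t)\le\frac1t\sum_{i\in I}\frac{u_i(x_i^t)-u_i(x_i^0)}{\delta_i}\qquad\forall t\ge1.
\end{equation}
Every cluster point of $(x^t)$ is an individually rational double auction equilibrium. It is Pareto efficient if Assumption~\ref{a:sp} holds as well.
\end{theorem}

\begin{proof}
By \eqref{round} and Lemma~\ref{lem}, $x^{t+1}\succeq x^t$ for all $t$.

Suppose that $(x^t)$ is unbounded. Along a subsequence, $\lambda_t:=|x^t-x^0|\to\infty$ and $d^t:=(x^t-x^0)/\lambda_t$ converges to a unit vector $d$ with $\sum_id_i=0$. Concavity gives $x^0+\alpha d^t\succeq x^0$ for $0<\alpha\le\lambda_t$, so semicontinuity gives $x^0+\alpha d\succeq x^0$ for all $\alpha>0$. This contradicts Assumption~\ref{a:rec}.

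Let $W(x):=\sum_iu_i(x_i)/\delta_i$. By \eqref{round} and Lemma~\ref{lem}(a),
\begin{equation}\label{step}
CS(x^t)\le W(x^{t+1})-W(x^t).
\end{equation}
By \eqref{mono}, $CS(x^t)$ is nonincreasing, so
\[
t\,CS(x^t)\le\sum_{k=0}^{t-1}CS(x^k)\le W(x^t)-W(x^0),
\]
which is \eqref{rate}.

Let $\bar x\in X$ be any cluster point; one exists by boundedness. The utilities are upper semicontinuous and nondecreasing along the sequence, so $\bar x\succeq x^t$ for all $t$. Thus $\bar x$ is individually rational and, by \eqref{mono} and \eqref{rate},
\[
0\le CS(\bar x)\le CS(x^t)\le\frac{W(\bar x)-W(x^0)}{t}\to0.
\]

Finally, suppose that $y\in X$, $y\succeq\bar x$ and $u_j(y_j)>u_j(\bar x_j)$ for some agent $j$. Then $b_i(y_i,\bar x_i)\ge0$ for all $i$. Under Assumption~\ref{a:sp}, Lemma~\ref{lem}(b) with $M$ large gives $b_j(y_j,\bar x_j)>0$. By \eqref{cs}, this contradicts $CS(\bar x)=0$.
\end{proof}

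\begin{remark}[The constants]
In \cite{pen}, the radius $r$ that determines $\delta_i$ must bound the individual surpluses as well as the holdings. Every choice of $\delta_i$ allowed there is therefore allowed in \eqref{rate}.
\end{remark}

Every auction has the option of choosing $y=\bar x$ in \eqref{cs}. This bounds the surplus from below, and the usual error bound argument for descent methods then gives a faster rate.

\begin{corollary}\label{cor}
Let Assumptions~\ref{a:u}--\ref{a:sp} hold, and let $\bar x$ and $W$ be as above. There is a $c\in(0,1)$, which may depend on the sequence, such that
\[
CS(x^t)\le W(\bar x)-W(x^t)\le(1-c)^t\,[W(\bar x)-W(x^0)]\qquad\forall t\ge0.
\]
\end{corollary}

\begin{proof}
Let $\Delta_i^t:=u_i(\bar x_i)-u_i(x_i^t)\in[0,\Delta_i^0]$. If $\Delta_i^0>0$, Assumption~\ref{a:sp} lets us apply Lemma~\ref{lem}(b) to $b_i(\bar x_i,x_i^t)$ with $\varepsilon$ and $M$ independent of $t$. If $\Delta_i^0=0$, then $b_i(\bar x_i,x_i^t)\ge0=\Delta_i^t$. Hence there is a $c\in(0,1)$ with $b_i(\bar x_i,x_i^t)\ge c\Delta_i^t/\delta_i$ for all $i$ and $t$. By \eqref{cs} and \eqref{step}, the gaps $G_t:=W(\bar x)-W(x^t)\ge0$ satisfy
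\[
c\,G_t\le CS(x^t)\le G_t-G_{t+1},
\]
and both inequalities follow.
\end{proof}

\section{Illustrations}\label{sec:ill}

The second experiment in \cite[Section~7]{pen} has Cobb--Douglas utilities of degree one and $g=(1,\ldots,1)$. These utilities are superadditive with $u_i(g)=1$, so one can take $\delta_i=1$. Their domain is $\reals_+^J$ and they vanish on its boundary, which gives Assumptions~\ref{a:rec} and~\ref{a:sp}. Corollary~\ref{cor} thus applies. The surpluses reported there,
\[
15.894,\quad1.905,\quad0.206,\quad0.027,\quad0.003,
\]
fall by a roughly constant factor in each round.

The two examples below show that the constant in \eqref{rate} is sharp and that the growth condition cannot be omitted. Both have two agents whose utilities are $-\infty$ outside $\reals^J_+$, so Assumption~\ref{a:rec} holds. The first coordinate $m$ is cash and $g=(1,0,\ldots,0)$. Agent~1 has utility $m$ and holds no cash, while agent~2 holds one unit of it.

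Since cash positions cannot be negative, $D_i(z_i)-g\cdot z_i$ is at most the cash that agent $i$ holds. Consider a move from $x^t$ to a nonnegative $x^{t+1}\in X$ that leaves the cash holdings unchanged and satisfies
\begin{equation}\label{ex}
u_2(x_2^{t+1}-g)\ge u_2(x_2^t).
\end{equation}
Such a move attains this bound for both agents. It is therefore an auction outcome with clearing price $p=g$, and $CS(x^t)=1$.

\begin{example}[Equality in the bound]
Let $u_2(m,a)=m+a$ on $\reals_+^2$, so that Assumptions~\ref{a:u}--\ref{a:gr} hold with $\delta_i=1$. For an integer $T\ge2$, the allocations $x_1^t=(0,T-t)$, $x_2^t=(1,t)$ satisfy \eqref{ex} for $t<T$. From time $T$ on, the market clears with no trade at $p=(1,1)$. Both sides of \eqref{rate} equal $1$ for $1\le t<T$.
\end{example}

\begin{example}[Failure without growth]
On $\reals_+^3$, let
\[
u_2(m,a,h)=\min\{-e^{-m},\ \sqrt{mh}-a^2/h\},
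\]
where $a^2/0$ is $0$ for $a=0$ and $+\infty$ otherwise. Both terms are concave and upper semicontinuous. Both increase strictly with $m$ when $h>0$, and $u_2(m,0,0)=-e^{-m}$, so Assumption~\ref{a:u} holds. Let
\[
x_2^t=\big(1,\ 2^{-t}\sqrt{1+2^{1-t}},\ 4^{-t}\big),\qquad x_1^t=(1,2,2)-x_2^t.
\]
Both sides of \eqref{ex} equal $-1-2^{-t}$, so $CS(x^t)=1$ for all $t$.
\end{example}

\end{document}
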